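\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{setspace}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{applemma}{Lemma}
\renewcommand{\theapplemma}{A\arabic{applemma}}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xu}{\overline{x}}
\allowdisplaybreaks

\begin{document}
\title{Tournaments with a Standard and a Cap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A principal divides a fixed budget among agents whose performance is effort plus noise. We characterize the highest effort attainable with anonymous, monotone pay schemes, with no restriction on the shape of noise and without the first-order approach. When that approach is valid, it is optimal to sort performance into grades and split the budget among those with the best grade, and we determine exactly when a rank-order tournament with a standard does equally well. In general, a lottery over such graded tournaments is optimal. For noise that is totally positive of order three, such as normal, logistic or Gumbel, and any convex cost, two thresholds suffice: the winner takes all, subject to a standard at or below the modal performance and a cap above which all performances tie. Log-concavity is not enough for this result. For a class of costs that includes the quadratic, discriminatory schemes and mixed equilibria cannot do better.
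\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}

Competitive reward systems often ignore differences in performance at both ends of the scale. An employee who falls short of a minimum requirement receives no bonus, however poorly his colleagues did. Two employees who both earn the highest rating are treated alike, however far apart their results are. Can a principal who wants to elicit effort gain by discarding information about her best performers? Which differences should she ignore, and could a more elaborate contract do better?

Our starting point is \citet{DRZ}, henceforth DRZ, who add a minimum performance \emph{standard} to the tournament model of \citet{LR}. They show that the best standard is at a mode of performance. They also show that two tournaments with a standard are optimal among all anonymous, monotone pay schemes: winner-take-all (WTA) when the density of noise is log-concave, and equal prize sharing (EPS) when it is log-convex. This result has three restrictions. The likelihood ratio must be monotone. The first-order approach must be valid, which they ensure by taking noise to be sufficiently dispersed. Finally, only symmetric schemes and symmetric pure strategy equilibria are considered. In this paper we remove the first two restrictions and, for a class of cost functions, the third.

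We begin by keeping the first-order approach and allowing noise of any shape. The optimal scheme is a \emph{graded tournament}: certain intervals of performance are merged into single grades, and the players with the best passing grade split the budget. For heavy-tailed distributions such as Student's $t$ or the lognormal, there is a standard at the mode of the density and a \emph{cap} at the mode of the failure rate, and all performances above the cap tie. The solution gives exact versions of the two conditions of DRZ. WTA with a standard is optimal if and only if the density is log-concave to the right of its global mode. EPS is optimal if and only if the failure rate is highest at the lower bound of the support. In all remaining cases, every tournament with a standard is strictly suboptimal.

We then drop the first-order approach. For any noise and any convex cost, we give a necessary and sufficient condition for an effort level to be implementable, and show that a lottery over graded tournaments is optimal. Our main result makes the solution explicit for densities that are totally positive of order three, including the normal, logistic and Gumbel. Whatever the cost function and the scale of noise, it is optimal to run a WTA tournament with a cap and with a standard at or below the modal performance.

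To see why a cap helps, note that the principal must deter two kinds of deviations. Rewarding only the very best performance is the most effective way to punish shirking. But it also makes it attractive to work much harder than one's rivals and win almost surely, which can destroy the equilibrium. A cap limits this gain. We show that, under total positivity, any scheme can be replaced by a capped one that pays the same in equilibrium and weakly less after \emph{every} deviation. The cap can matter a great deal. As noise vanishes, the optimal scheme extracts all of the players' surplus, while the effort that WTA with any standard can sustain in a symmetric pure equilibrium goes to zero. One might hope that a standard and a cap suffice for all log-concave noise, but we show that this is false. For noise with a decreasing failure rate, on the other hand, EPS remains optimal without the first-order approach.

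Lastly, suppose that the second derivative of the cost function is increasing and log-concave. Then no discriminatory scheme, and no asymmetric or mixed equilibrium, generates more expected total effort than our solution. For power costs this covers all exponents $p\ge2$, and the conclusion fails for every $p\in(1,2)$.

\paragraph{Related literature}
The closest paper is DRZ, which builds on the analysis of prize allocation without a standard in \citet{DR}. \citet{Kirkegaard} treats contest design as a moral hazard problem with monotone likelihood ratios, allowing for heterogeneous players and more general technologies than ours.

Our first step applies the ironing method of \citet{Myerson}. The idea of treating noise realizations as types in an auction is mentioned by DRZ, who credit it to Alex Suzdaltsev. The feasibility constraint we use is the one for reduced-form auctions \citep{Border}, and graded tournaments correspond to the extreme points described by \citet{KMS}. \citet{SS} use concavification in quantile space to design ratings for a single agent under moral hazard, and obtain pooling at the top for some technologies with nonmonotone likelihood ratios. \citet{DG} show that coarse grades can raise effort in competition for status. Thus, the method of Section \ref{sec:foa} is known, and what is new there is the solution to the problem of DRZ. The cap in Section \ref{sec:global} has a different origin, since it arises even when the likelihood ratio is monotone.

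Caps and ties also appear in work that takes global incentive constraints into account. \citet{LLN} show that an all-pay contest with a cap is optimal when effort is observed with sufficient precision. With a continuum of agents, \citet{VB} finds that a threshold followed by a lottery is optimal when noise is small, and that rewarding the best performers is optimal when it is large. Our Proposition \ref{prop:cap} has a similar message, but applies to any finite number of players and any scale of noise. In the single-agent problem, \citet{Jewitt} uses total positivity to justify the first-order approach; see \citet{AW} for recent results on its validity. We use total positivity to solve the problem when that approach fails. Testing implementability against random deviations, as we do in Proposition \ref{prop:general}, is a familiar duality argument \citep[e.g.,][]{HK}.

\bigskip

We describe the environment in Section \ref{sec:model}. Sections \ref{sec:foa} and \ref{sec:global} solve the principal's problem with and without the first-order approach. Section \ref{sec:asym} turns to asymmetric schemes and mixed strategies, and Section \ref{sec:conclusion} offers final remarks. The proofs are in Appendix \ref{app}.

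\section{The Model}
\label{sec:model}

Each of $n\ge2$ risk-neutral players chooses an effort $e_i\ge0$ and produces performance $Y_i=e_i+X_i$. The shocks are independent copies of a random variable $X$ with distribution $F$, survival function $\bar F=1-F$, and a density $f$ whose support is an interval with endpoints $-\infty\le\xl<\xu\le\infty$. The density is continuous on the support and positive in its interior. It vanishes at $\xu$ and tends to zero at any infinite endpoint. It may jump at a finite $\xl$, and it need not be differentiable. We write $x_m$ for the largest global maximizer of $f$, $h=f/\bar F$ for the failure rate, and $q=F^{-1}:[0,1]\to[\xl,\xu]$ for the quantile function.

The cost of effort $c$ is $C^1$ and strictly convex on $\R_+$, with $c(0)=c'(0)=0$. It is convenient to set $c(e)=0$ for $e<0$. The words ``increasing'' and ``decreasing'' are used in the weak sense.

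A \emph{pay scheme} is a Borel function $\mathbf w:\R^n\to\R^n_+$ that maps performances to payments. Until Section \ref{sec:asym}, we consider the same class of schemes as DRZ.

\begin{assumption}
\label{ass}
(a) Permuting the performances permutes the payments in the same way; (b) $w_i$ is increasing in $y_i$; (c) $\sum_iw_i\le1$.
\end{assumption}

An effort $e$ is \emph{implementable} if, under some such scheme, it is a Nash equilibrium for all players to choose $e$. A scheme is \emph{optimal} if it implements the highest implementable effort, which we denote by $e^*$. Proposition \ref{prop:general} below shows that $e^*$ exists.

\paragraph{Interim pay}
Fix a scheme and a target effort $e$. The \emph{interim pay} is
\[
W(x)=\E\, w_1(e+x,e+X_2,\dots,e+X_n).
\]
It is increasing, and we take it to be right-continuous, which does not affect any payoff. We view $\mathrm{d}W$ as a measure on $[-\infty,\infty)$ with an atom $W(-\infty)$ at $-\infty$. A player who deviates to $e+d$ expects to be paid
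\begin{equation}
\label{U}
U_W(d)=\E\, W(X+d)=\int\bar F(t-d)\dd W(t).
\end{equation}
Hence the scheme implements $e$ if and only if
\begin{equation}
\label{IC}
U_W(d)-U_W(0)\le c(e+d)-c(e)\quad\text{for all }d\in\R.
\end{equation}
The constraints with $d<-e$ follow from the one with $d=-e$, because $U_W$ is increasing.

The players whose shocks exceed $q(u)$ jointly receive at most one, and there is such a player with probability $1-u^n$. By anonymity,
\begin{equation}
\label{border}
G_W(u)\equiv\int_u^1W(q(v))\dd v\;\le\;\Gamma(u)\equiv\frac{1-u^n}{n}\quad\text{for all }u\in[0,1].
\end{equation}
Let $\mathcal W$ be the set of increasing, right-continuous functions $W:\R\to[0,1]$ that satisfy (\ref{border}). Each $G_W$ is decreasing and concave, with $G_W(0)=U_W(0)$. Setting $d=-e$ in (\ref{IC}) gives
\begin{equation}
\label{IR}
c(e)\le U_W(0)\le 1/n.
\end{equation}
Dividing (\ref{IC}) by $d$ and letting $d\to0$ from each side gives, by dominated convergence,
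\begin{equation}
\label{local}
\int_{\{t>\xl\}}f(t)\dd W(t)\;\le\;c'(e)\;\le\;B(W)\equiv\int f(t)\dd W(t).
\end{equation}
The two integrals are the right and left derivatives of $U_W$ at zero. We call $B(W)$ the \emph{marginal benefit} of effort.

\paragraph{Tournaments}
A \emph{tournament with a standard}, as defined by DRZ, has prizes $v_1\ge\dots\ge v_n\ge0$ that sum to one. It pays $v_r$ to the player ranked $r$ if he reaches the standard. WTA has $v_1=1$, and EPS has $v_r=1/n$ for all $r$.

A \emph{graded tournament} is described by a target effort $e$ and a closed set $S\subseteq[0,1]$ that contains $1$. A performance $y$ passes if $y\ge e+q(\min S)$, in which case it receives the grade
\[
\sup\{s\in S\setminus\{1\}:s\le F(y-e)\}.
\]
The passing players with the highest grade split the budget equally. If $S=\{1\}$, nobody passes. Thus, performances whose quantiles lie in the same \emph{gap} of $S$, that is, the same component of $[\min S,1]\setminus S$, are tied.

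The interim pay $W_S$ does not depend on $e$. It is zero below $q(\min S)$, is constant across each gap, and does not increase at or beyond $\xu$. Hence $\mathrm{d}W_S$ is concentrated on $q(S\setminus\{1\})$. If $u\in S$ and some shock exceeds $q(u)$, the whole budget goes to players with such shocks. Therefore,
\begin{equation}
\label{GS}
G_{W_S}\text{ equals }\Gamma\text{ on }S,\text{ is affine on each gap, and is constant on }[0,\min S].
\end{equation}

A \emph{capped tournament} is the special case $S=[a,b]\cup\{1\}$, with $0\le a\le b\le1$ and $a<1$. We denote its interim pay by $W_{a,b}$. It has a standard $e+q(a)$ and a cap $e+q(b)$. The players who reach the cap split the budget. If there are none, the best player takes it, provided that he meets the standard. For $b=1$ the interim pay is that of WTA with a standard, and for $a=b=0$ it is that of EPS with the standard $e+\xl$.

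\section{Optimal Pay Schemes under the First-Order Approach}
\label{sec:foa}

\subsection{The Optimal Grades}

We say that the first-order approach is \emph{valid} for $W$ if the equation $c'(e)=B(W)$ has a solution and (\ref{IC}) holds at that solution. In view of (\ref{local}), we first maximize $B(W)$.

For a continuous function $M$ on $[0,1]$ with $M(1)\le0$, let $\hat M$ be the smallest nonnegative, decreasing, concave function that lies above $M$, and define
\[
V(M)=\int_0^1\hat M(u)\dd(u^{n-1}).
\]
If $\max M>0$, let $u_M$ be the largest maximizer of $M$, and let
\[
S(M)=\{u\ge u_M:M(u)=\hat M(u)\}\cup\{1\}.
\]
Otherwise, let $S(M)=\{1\}$. In this section we apply these definitions to $m(u)=f(q(u))$ and write $B^*=V(m)$.

\begin{proposition}
\label{prop:foa}
(i) Every $W\in\mathcal W$ has $B(W)\le B^*$. Hence every implementable effort satisfies $c'(e)\le B^*$.

(ii) The graded tournament $S(m)$ has marginal benefit $B^*$. If the first-order approach is valid for it, then it is optimal and $c'(e^*)=B^*$.

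(iii) The first-order approach is valid for every $W\in\mathcal W$ if, for some $L>0$, we have $f(x)-f(x')\le L(x'-x)$ for all $x<x'$ and $c'(e')-c'(e)\ge L(e'-e)$ for all $0\le e<e'$.
\end{proposition}

The standard in $S(m)$ is always at the \emph{global} mode, and the grades, measured relative to effort, depend on neither $n$ nor $c$. In DRZ the best standard may be at a higher mode, because raising the standard is their only way to skip a valley of the density. A graded tournament skips the valley by merging it into one grade. Note also that scaling the noise by $\sigma$ divides the constant for $f$ in part (iii) by $\sigma^2$, so the condition there asks for sufficiently dispersed noise.

For many distributions only one interval is merged.

\begin{corollary}
\label{cor}
Suppose that $x_h$ maximizes $h$ on $[x_m,\xu)$ and that $f$ is log-concave on $[x_m,x_h]$. Then the capped tournament with standard $e+x_m$ and cap $e+x_h$ has marginal benefit $B^*$.
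\end{corollary}

The hypothesis holds whenever the likelihood ratio $-f'/f$ first increases and then decreases to the right of $x_m$. Indeed, $m'(F(x))=f'(x)/f(x)$, so $m$ is then first concave and afterwards convex. On the convex part $h(q(u))=m(u)/(1-u)$ is decreasing, since $m(1)=0$. Student's $t$ and the lognormal distribution are examples. For standard Cauchy noise, $x_h\approx0.43$ solves $2x\operatorname{arccot}x=1$. The bottom half of the distribution fails, the next 13\% is ranked, and the top 37\% is tied.

\subsection{When Is a Standard Enough?}

We can now say exactly when the tournaments of DRZ cannot be improved upon.

\begin{proposition}
\label{prop:iff}
(i) WTA with some standard has marginal benefit $B^*$ if and only if $f$ is log-concave on $[x_m,\xu)$. In that case the standard $e+x_m$ attains it.

(ii) Some tournament with a standard and $v_1<1$ has marginal benefit $B^*$ if and only if $\xl$ is finite and $h(x)\le h(\xl)$ for all $x\in[\xl,\xu)$. In that case EPS with the standard $e+\xl$ attains it.
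\end{proposition}

Suppose that the first-order approach is valid for $S(m)$. If both conditions fail, then by (\ref{local}) every tournament with a standard implements strictly less than $e^*$. Proposition \ref{prop:iff} also shows that the two halves of Proposition 3 of DRZ behave differently once cardinal schemes are allowed. A decreasing failure rate (DFR) makes EPS optimal among all schemes, and log-convexity is not needed. An increasing failure rate does not make WTA optimal, unless $f$ is also log-concave above the mode.

\section{Optimal Pay Schemes without the First-Order Approach}
\label{sec:global}

\subsection{Arbitrary Noise}

We now impose all of the constraints in (\ref{IC}). A \emph{random deviation} is a real random variable $D$ with finitely many values. Let
\[
M_D(u)=\E\,F(q(u)-D)-u.
\]
This is the amount by which the deviation lowers the probability of reaching performance $e+q(u)$. It is continuous in $u$, and $M_D(1)\le0$.

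\begin{proposition}
\label{prop:general}
An effort $e\ge0$ is implementable if and only if
\begin{equation}
\label{dual}
c(e)-\E\,c(e+D)\le V(M_D)\quad\text{for every random deviation }D.
\end{equation}
Every such effort is implemented by a lottery over graded tournaments, drawn after efforts are chosen. The highest implementable effort $e^*$ exists and is positive. For $c(e)=e^2/2$,
\begin{equation}
\label{quadratic}
e^*=\inf_{D:\ \E D<0}\ \frac{V(M_D)+\frac12\E D^2}{-\E D}.
\end{equation}
\end{proposition}

The left-hand side of (\ref{dual}) is the cost saved by the deviation. The right-hand side is the largest loss of pay that any scheme can attach to it. Thus, if each random deviation can be deterred by some scheme, then a single scheme deters them all. The bound in Proposition \ref{prop:foa} corresponds to $D=-\varepsilon$, for which $M_D\approx\varepsilon m$.

\subsection{A Standard and a Cap}

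The density $f$ is \emph{totally positive of order three}, or $\mathrm{PF}_3$, if
\[
\det\big[f(x_i-d_j)\big]_{i,j=1}^k\ge0\quad\text{for }k=2,3\text{ and all }x_1<\dots<x_k,\ d_1<\dots<d_k.
\]
The condition for $k=2$ is equivalent to log-concavity. The normal, logistic, Gumbel, Laplace and exponential densities satisfy the condition for every $k$ \citep[Chapter 7]{Karlin}. The following is our main result.

\begin{proposition}
\label{prop:cap}
Suppose that $f$ is $\mathrm{PF}_3$. For every $n$ and every cost function, some capped tournament with a standard no higher than $e^*+x_m$ is optimal.
\end{proposition}

Given the target effort, the choice of a function of $n$ performances thus reduces to the choice of two numbers. The resulting scheme requires only a ranking and two pass--fail tests. The key step of the proof does not involve the cost function at all.

\begin{lemma}
\label{lem:dom}
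Suppose that $f$ is $\mathrm{PF}_3$, and let $W\in\mathcal W$ have $U_W(0)>0$. There are a capped tournament and a number $\theta\in(0,1]$, with $\theta=1$ unless $a=b$, such that $W^*=\theta W_{a,b}$ satisfies
\[
U_{W^*}(0)=U_W(0)\quad\text{and}\quad U_{W^*}(d)\le U_W(d)\ \text{ for all }d\in\R.
\]
\end{lemma}

To understand the lemma, hold the equilibrium pay fixed and lower the cap gradually from the top of the support to the bottom. At the start, every downward deviation pays less than under $W$. At the end, every upward deviation does. Total positivity implies that no cap in between makes both a downward and an upward deviation pay more than under $W$. Some cap must therefore work in both directions. The rest of the proof of Proposition \ref{prop:cap} shows that the standard can be moved to the mode or below, and that $\theta=1$ at the optimum.

The next result shows that the cap cannot be omitted from Proposition \ref{prop:cap}, and that $\mathrm{PF}_3$ cannot be weakened to log-concavity.

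\begin{proposition}
\label{prop:sharp}
Fix $n$ and $c$, and let the shocks be $\sigma X_i$ with $\sigma>0$.

(i) For any $f$, we have $e^*\to c^{-1}(1/n)$ as $\sigma\to0$. In contrast, for every $\varepsilon>0$ and all sufficiently small $\sigma$, no WTA tournament with a standard implements an effort above $\varepsilon$.

(ii) If $X$ is half-normal, and hence log-concave, then for all sufficiently small $\sigma$ no capped tournament is optimal.
\end{proposition}

By part (i), the optimality of WTA in DRZ depends on their equilibrium existence assumptions even for normal noise. In part (ii), every capped tournament is beaten by a scheme that pays a fixed amount for passing and adds a small premium for the winner.

\subsection{Heavy Tails}

Noise is \emph{new worse than used} (NWU) if $\xl$ is finite and
\begin{equation}
\label{NWU}
\bar F(t+d)\ge\bar F(t)\,\bar F(\xl+d)\quad\text{for all }t\ge\xl\text{ and }d\ge0.
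\end{equation}
This class contains all DFR distributions, and hence the log-convex ones considered by DRZ.

\begin{proposition}
\label{prop:nwu}
Suppose that noise is NWU. For every $n$ and every cost function, EPS with the standard $e^*+\xl$ is optimal, and
\[
e^*=\max\Big\{e\ge0:\ c(e)-c(e-d)\le\tfrac1nF(\xl+d)\ \text{ for all }d\in[0,e]\Big\}.
\]
\end{proposition}

Here the two kinds of deviations are not in conflict. EPS gives no reward for extra effort, and under (\ref{NWU}) it also punishes every downward deviation as severely as any scheme can.

\section{Asymmetric Schemes and Mixed Strategies}
\label{sec:asym}

The cap serves to preserve a symmetric pure strategy equilibrium. It is therefore natural to ask whether the principal would prefer to let the players mix, or to favor some of them. For a class of costs she would not, whatever the distribution of noise.

\begin{proposition}
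\label{prop:asym}
(i) Suppose that $c$ is $C^2$ on $(0,\infty)$ and that $c''$ is positive, increasing and log-concave there. Consider any scheme that satisfies parts (b) and (c) of Assumption \ref{ass}. In every Nash equilibrium, pure or mixed, expected total effort is at most $ne^*$.

(ii) For $c(e)=e^p/p$ with $p>1$, this conclusion holds for all distributions of noise if and only if $p\ge2$.
\end{proposition}

The proof pools the efforts of all players into one random effort and replaces it with its certainty equivalent for the ``utility function'' $c'$. Convexity of $c'$ puts the certainty equivalent above the mean. Log-concavity of $c''$ plays the role of monotone absolute risk aversion in \citet{Pratt}, and guarantees that all incentive constraints survive the replacement. For example, with quadratic costs and normal noise of any variance, a capped tournament maximizes expected total effort over all monotone schemes within the budget and all of their equilibria.

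\section{Conclusion}
\label{sec:conclusion}

With a fixed budget, the principal needs cardinal information only to decide who passes and who is tied. When local incentives are all that matter, the standard is at the global mode, and ties are strictly useful exactly when the density fails to be log-concave above it. When large deviations matter as well, ties at the top become useful even for normal noise, and the standard is at or below the mode. A lenient standard combined with a crowded top rating is therefore not by itself evidence of a poorly designed tournament.

Three questions remain open. When the first-order approach fails and noise is neither $\mathrm{PF}_3$ nor NWU, Proposition \ref{prop:general} identifies the optimal effort and the form of the scheme, but does not give the lottery explicitly. We have not characterized the best asymmetric scheme for costs outside Proposition \ref{prop:asym}. Finally, we make no claim that the equilibria of our schemes are unique.

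\begin{thebibliography}{99}

\bibitem[Azevedo and Wolff(2025)]{AW} Azevedo, E.~M., and I.~Wolff. 2025. ``Broad validity of the first-order approach in moral hazard.'' arXiv:2506.18873.

\bibitem[Border(1991)]{Border} Border, K.~C. 1991. ``Implementation of reduced form auctions: A geometric approach.'' \emph{Econometrica} 59: 1175--1187.

\bibitem[Drugov and Ryvkin(2020)]{DR} Drugov, M., and D.~Ryvkin. 2020. ``Tournament rewards and heavy tails.'' \emph{Journal of Economic Theory} 190: 105116.

\bibitem[Drugov, Ryvkin and Zhang(2024)]{DRZ} Drugov, M., D.~Ryvkin, and J.~Zhang. 2024. ``Tournaments with a standard.'' arXiv:2412.01139.

\bibitem[Dubey and Geanakoplos(2010)]{DG} Dubey, P., and J.~Geanakoplos. 2010. ``Grading exams: 100, 99, 98, \dots\ or A, B, C?'' \emph{Games and Economic Behavior} 69: 72--94.

\bibitem[Fan(1953)]{Fan} Fan, K. 1953. ``Minimax theorems.'' \emph{Proceedings of the National Academy of Sciences} 39: 42--47.

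\bibitem[Hermalin and Katz(1991)]{HK} Hermalin, B.~E., and M.~L. Katz. 1991. ``Moral hazard and verifiability: The effects of renegotiation in agency.'' \emph{Econometrica} 59: 1735--1753.

\bibitem[Jewitt(1988)]{Jewitt} Jewitt, I. 1988. ``Justifying the first-order approach to principal-agent problems.'' \emph{Econometrica} 56: 1177--1190.

\bibitem[Karlin(1968)]{Karlin} Karlin, S. 1968. \emph{Total Positivity}, Vol.~I. Stanford University Press.

\bibitem[Kirkegaard(2023)]{Kirkegaard} Kirkegaard, R. 2023. ``Contest design with stochastic performance.'' \emph{American Economic Journal: Microeconomics} 15: 201--238.

\bibitem[Kleiner, Moldovanu and Strack(2021)]{KMS} Kleiner, A., B.~Moldovanu, and P.~Strack. 2021. ``Extreme points and majorization: Economic applications.'' \emph{Econometrica} 89: 1557--1593.

\bibitem[Lazear and Rosen(1981)]{LR} Lazear, E.~P., and S.~Rosen. 1981. ``Rank-order tournaments as optimum labor contracts.'' \emph{Journal of Political Economy} 89: 841--864.

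\bibitem[Letina, Liu and Netzer(2023)]{LLN} Letina, I., S.~Liu, and N.~Netzer. 2023. ``Optimal contest design: Tuning the heat.'' \emph{Journal of Economic Theory} 213: 105616.

\bibitem[Myerson(1981)]{Myerson} Myerson, R.~B. 1981. ``Optimal auction design.'' \emph{Mathematics of Operations Research} 6: 58--73.

\bibitem[Pratt(1964)]{Pratt} Pratt, J.~W. 1964. ``Risk aversion in the small and in the large.'' \emph{Econometrica} 32: 122--136.

\bibitem[Saeedi and Shourideh(2020)]{SS} Saeedi, M., and A.~Shourideh. 2020. ``Optimal rating design under moral hazard.'' arXiv:2008.09529, revised version.

\bibitem[Valvassori Bolg\`e(2026)]{VB} Valvassori Bolg\`e, G. 2026. ``Optimal large-contest design.'' arXiv:2601.19331.

\end{thebibliography}

\newpage
\appendix

\section{Proofs}
\label{app}

We start with two auxiliary results. The first is the ironing argument of \citet{Myerson} in the form that we need.

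\begin{applemma}
\label{lem:iron}
Let $M$ be continuous on $[0,1]$ with $M(1)\le0$. Let $-\varphi$ be the right derivative of $\hat M$, and view $\mathrm{d}\varphi$ as a measure on $[0,1)$ with an atom $\varphi(0)$ at zero. For every $W\in\mathcal W$,
\begin{equation}
\label{iron}
\int\hat M(F(t))\dd W(t)=\int G_W\dd\varphi\;\le\;\int\Gamma\dd\varphi=V(M).
\end{equation}
Moreover, $\int M(F(t))\dd W_{S(M)}(t)=V(M)$.
\end{applemma}

\begin{proof}
For every $\varepsilon>0$ there is $C>0$ with $M(u)\le\varepsilon+C(1-u)$ on $[0,1]$, and the same bound then holds for $\hat M$. Thus $\hat M$ is continuous, $\hat M(1)=0$, and $\hat M(u)=\int_u^1\varphi(v)\dd v$, where $\varphi$ is nonnegative and increasing. Two applications of Tonelli's theorem give
\[
\int\hat M(F(t))\dd W(t)=\int_0^1\varphi(u)W(q(u))\dd u=\int G_W\dd\varphi .
\]
The inequality in (\ref{iron}) is (\ref{border}). The last equality in (\ref{iron}) is the identity just proved, applied to $W=F^{n-1}$.

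If $\max M\le0$, then $\hat M=0$ and $W_{S(M)}=0$, so the final claim holds. Otherwise, $\hat M$ is constant on $[0,u_M]$ and is the concave envelope of $\max\{M,0\}$ on $[u_M,1]$. On each gap of $S(M)$ it strictly exceeds both $M$ and zero, and hence it is affine there. Thus $\mathrm{d}\varphi$ is concentrated on $S(M)$, and by (\ref{GS}) equality holds in (\ref{iron}) for $W=W_{S(M)}$. Finally, $\mathrm{d}W_{S(M)}$ is concentrated on $q(S(M)\setminus\{1\})$, where $M\circ F=\hat M\circ F$.
\end{proof}

\begin{applemma}
\label{lem:scale}
Let $e>0$ and $\eta>0$. For all sufficiently small $\delta>0$,
\[
c(e+\delta)-c(e+\delta-d)\le(1+\eta)\,[c(e)-c(e-d)]\quad\text{for all }d>0.
\]
\end{applemma}

\begin{proof}
Take $\delta\le1$. Both sides are constant for $d\ge e+1$, so let $d\le e+1$. The left-hand side exceeds $c(e)-c(e-d)$ by
\[
\int_0^d[c'(e+\delta-z)-c'(e-z)]\dd z\le d\,\omega(\delta),
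\]
where $\omega$ is the modulus of continuity of $c'$ on $[-1,e+1]$. Since $c(e)-c(e-d)$ is concave in $d$, it is at least $d\,c(e)/(e+1)$. It therefore suffices that $\omega(\delta)\le\eta\, c(e)/(e+1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:foa}]
We have $f=m\circ F$ on $[\xl,\xu]$, and $f\le\hat m\circ F$ everywhere. Parts (i) and (ii) follow from Lemma \ref{lem:iron} and (\ref{local}).

For part (iii), $c'$ is unbounded, so $c'(e)=B(W)$ has a solution. The function $U_W$ is Lipschitz, with left derivative $\int f(t-d)\dd W(t)$. Since $\mathrm{d}W$ has mass at most one, this derivative rises by at most $L(d'-d)$ between $d$ and $d'>d$. Hence $U_W(d)-c(e+d)$ is concave on $[-e,\infty)$. Its right derivative at zero is at most $B(W)-c'(e)=0$ and, if $e>0$, its left derivative is zero. Thus (\ref{IC}) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $a=F(x_m)$ and $b=F(x_h)$. The function $m$ is concave on an interval if and only if $f$ is log-concave on its image under $q$. Indeed, either property makes both functions locally Lipschitz in the interior, and then $m'\circ F=(\log f)'$ almost everywhere. Hence $m$ is concave and decreasing on $[a,b]$.

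Consider the function that equals $m(a)$ on $[0,a]$, $m(u)$ on $[a,b]$, and $h(x_h)(1-u)$ on $[b,1]$. We have $m(u)\le h(x_h)(1-u)$ on $[a,1]$, with equality at $b$. The function therefore lies above $m$, and its slope does not increase at $b$. It is thus a nonnegative, decreasing, concave majorant of $m$. Any other such majorant lies above it, by monotonicity on $[0,a]$ and by concavity on $[b,1]$, so it equals $\hat m$.

Now $\mathrm{d}\varphi$ is concentrated on $[a,b]$, where $G_{W_{a,b}}=\Gamma$. Also, $\mathrm{d}W_{a,b}$ is concentrated on $[x_m,x_h]$, where $f=\hat m\circ F$. By (\ref{iron}), $B(W_{a,b})=B^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iff}]
\textbf{Part (i).} WTA with the standard $e+t$ has $W(x)=\one\{x\ge t\}F(x)^{n-1}$. With $a=F(t)$,
\[
B(W)=\int_0^1m(\max\{u,a\})\dd(u^{n-1}).
\]
The integrand is continuous and at most $\hat m(u)$. Hence $B(W)=B^*$ if and only if $m(\max\{u,a\})=\hat m(u)$ for all $u$. If this holds, then $m(a)=\hat m(0)=\max m$, so $a\le F(x_m)$, and $m=\hat m$ is concave on $[F(x_m),1]$. Conversely, if $m$ is concave on that interval, the identity holds with $a=F(x_m)$. As in the proof of Corollary \ref{cor}, concavity of $m$ there is equivalent to log-concavity of $f$ on $[x_m,\xu)$.

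\textbf{Part (ii).} Let $v_1<1$ and $u\in(0,1)$. With positive probability exactly one shock exceeds $q(u)$, and that player receives at most $v_1$. Hence $G_W(u)<\Gamma(u)$. If $B(W)=B^*$, then (\ref{iron}) forces $\mathrm{d}\varphi$ to vanish on $(0,1)$, so $\hat m(u)=(1-u)\max m$. As $m\le\hat m$, the maximum of $m$ can be attained only at zero. Thus $m(0)>0$, so $\xl$ is finite, and $m(u)\le(1-u)m(0)$. This says that $h\le h(\xl)$.

Conversely, this inequality gives $\hat m(u)=(1-u)f(\xl)$ and $B^*=f(\xl)/n$. This is the marginal benefit of EPS with the standard $e+\xl$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
\textbf{Necessity.} Let $W$ be any element of $\mathcal W$ that satisfies (\ref{IC}) at $e$. Given $D$, put $N(t)=\E F(t-D)-F(t)$. On $[\xl,\xu]$ we have $N=M_D\circ F$. For $t<\xl$ we have $N(t)\le N(\xl)$, and for $t>\xu$ we have $N(t)\le0$. Thus $N\le\hat M_D\circ F$ everywhere. By (\ref{IC}), (\ref{U}) and Lemma \ref{lem:iron},
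\[
c(e)-\E c(e+D)\le U_W(0)-\E U_W(D)=\int N\dd W\le V(M_D).
\]
The same lemma shows that $\int N\dd W_{S(M_D)}=V(M_D)$.

\textbf{Sufficiency.} Let $\mathcal S$ be the set of closed subsets of $[0,1]$ that contain $1$. It is compact in the Hausdorff metric. Abbreviate $G_{W_S}$ and $U_{W_S}$ as $G_S$ and $U_S$. We first show that $U_S(0)-U_S(d)$ is upper semicontinuous in $S$ for each $d$.

Let $S_k\to S$. Then $G_{S_k}(u)\to G_S(u)$ for every $u$, by (\ref{GS}). For $u<\min S$, this holds because $\min S_k\to\min S$. For $u$ in a gap of $S$, the nearest points of $S_k$ on either side of $u$ converge to the endpoints of the gap. For $u\in S$, there are points of $S_k$ that converge to $u$, and all the functions are 1-Lipschitz. In particular, $U_{S_k}(0)\to U_S(0)$.

Since these functions are concave, their derivatives converge almost everywhere. Hence $W_{S_k}\to W_S$ almost everywhere on the support. Below the support, $W_{S_k}$ and $W_S$ vanish. For $x\ge\xu$, monotonicity gives $\liminf W_{S_k}(x)\ge W_S(\xu-)=W_S(x)$. By Fatou's lemma, $\liminf U_{S_k}(d)\ge U_S(d)$, as required.

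For a Borel probability measure $\nu$ on $\mathcal S$, define
\[
\Phi(\nu,D)=\int[U_S(0)-\E U_S(D)]\dd\nu(S)-c(e)+\E c(e+D).
\]
We use the following case of the minimax theorem of \citet{Fan}. Let $P$ be a compact convex subset of a Hausdorff topological vector space, and let $Q$ be a convex set. If a real function on $P\times Q$ is affine in each argument and upper semicontinuous in the first, then $\max_P\inf_Q=\inf_Q\max_P$.

Take $P$ to be the set of measures $\nu$ with the topology of weak convergence, and $Q$ the set of finitely supported distributions on $\R$. If (\ref{dual}) holds, then for each $D$ the point mass at $S(M_D)$ gives $\Phi\ge0$. Hence a single $\nu$ has $\Phi(\nu,D)\ge0$ for all $D$. Payments in a graded tournament are Borel in $(S,\mathbf y)$, and their average under $\nu$ is a scheme that satisfies Assumption \ref{ass}. Taking $D$ to be constant shows that this scheme satisfies (\ref{IC}).

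Combining the two directions, we record for later use that
\begin{equation}
\label{relax}
\text{if some }W\in\mathcal W\text{ satisfies (\ref{IC}) at }e,\text{ then }e\text{ is implementable.}
\end{equation}

\textbf{The highest effort.} The set of implementable efforts is closed by (\ref{dual}) and bounded by (\ref{IR}). To find a positive element, pay $1/n$ to each player whose performance reaches some fixed $\rho\in(\xl,\xu)$. Each player then maximizes $\bar F(\rho-e)/n-c(e)$, whatever the others do. A maximizer exists, and it is positive because the derivative at zero is $f(\rho)/n>0$.

For quadratic cost, (\ref{IC}) is equivalent to $U_W(d)-U_W(0)\le ed+d^2/2$ for all $d\in\R$, since the constraints with $d<-e$ are again redundant. The argument above applies to this form of the constraints and gives the criterion $-e\,\E D-\frac12\E D^2\le V(M_D)$. This holds trivially if $\E D\ge0$, and the remaining conditions give (\ref{quadratic}).
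\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dom}]
For $u\in(0,1)$, let $\ell_d(u)=f(q(u)-d)/f(q(u))$. This function is nonnegative, with integral at most one. The determinants of order two show that it is decreasing in $u$ for $d<0$ and increasing for $d>0$.

\textbf{Step 1.} \emph{For $d_1<0<d_2$ and $u_0\in(0,1)$, there is $\alpha\in[0,1]$ such that $\psi_\alpha=\alpha\ell_{d_1}+(1-\alpha)\ell_{d_2}$ is decreasing on $(0,u_0]$ and increasing on $[u_0,1)$.}

Take $u_1<u_2<u_3$, and write $r_i=\ell_{d_1}(u_i)$ and $r_i'=\ell_{d_2}(u_i)$. Dividing each row of the determinant of order three by $f(q(u_i))$ shows that the matrix with rows $(r_i,1,r_i')$ has a nonnegative determinant. That is,
\begin{equation}
\label{det}
(r_1-r_2)(r_3'-r_2')\ge(r_2-r_3)(r_2'-r_1').
\end{equation}
If $\psi_\alpha(u_2)$ exceeded both $\psi_\alpha(u_1)$ and $\psi_\alpha(u_3)$, we would have
\[
(1-\alpha)(r_2'-r_1')>\alpha(r_1-r_2)\ge0\quad\text{and}\quad\alpha(r_2-r_3)>(1-\alpha)(r_3'-r_2')\ge0.
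\]
Multiplying these inequalities contradicts (\ref{det}). Hence every $\psi_\alpha$ is quasiconvex, and so it is decreasing on $(0,u_0]$ or increasing on $[u_0,1)$. Each of these two properties holds on a closed set of values of $\alpha$. The first holds at $\alpha=1$ and the second at $\alpha=0$. Since $[0,1]$ is connected, some $\alpha$ has both.

\textbf{Step 2.} \emph{A family of schemes with the same equilibrium pay.}

Let $\bar w=U_W(0)\in(0,1/n]$, define $\tau\in[0,1)$ by $\Gamma(\tau)=\bar w$, and put $K=\min\{\bar w,\Gamma\}$. Then $G_W\le K$. For $s\in[0,1]$, let
\[
W^s=\begin{cases}\dfrac{\bar w}{\Gamma(s)}\,W_{s,s}&\text{if }s<\tau,\\[2mm] W_{\tau,s}&\text{if }s\ge\tau.\end{cases}
\]
Each $W^s$ has the form required in the lemma. By (\ref{GS}), $G_{W^s}$ equals $K$ on $[0,s]$ and is affine on $[s,1]$. In particular, $U_{W^s}(0)=\bar w$.

Explicitly, $W^s(x)=0$ for $x<\xl$. For almost every other $x$, it equals $-K'(F(x))$ if $F(x)<s$, and $K(s)/(1-s)$ otherwise. At $s=1$ the last expression is read as its limit, which is one. By dominated convergence,
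\[
R_s(d)\equiv U_{W^s}(d)-U_W(d)
\]
is continuous in $s$ for each $d$. The sets
\[
A_-=\{s:R_s(d)\le0\text{ for all }d<0\},\qquad A_+=\{s:R_s(d)\le0\text{ for all }d>0\}
\]
are therefore closed. It remains to show that they intersect.

\textbf{Step 3.} \emph{Two inequalities.}

Fix $s$. Let $\Delta=G_{W^s}-G_W$ and $z=(W^s-W)\circ q$, so that $\Delta'=-z$ almost everywhere. We have $\Delta(0)=\Delta(1)=0$ and $\Delta\ge0$ on $[0,s]$. On $[s,1]$, $\Delta$ is convex, being an affine function minus a concave one. Hence there is $u_0\in[0,1]$ with $\Delta\ge0$ on $[0,u_0]$ and $\Delta\le0$ on $[u_0,1]$.

Take any such $u_0$. Let $\psi\ge0$ be an integrable function on $(0,1)$ that is decreasing for $u\le u_0$ and increasing for $u\ge u_0$. For $y\ge0$, the set $\{\psi\le y\}$ is either empty or an interval with endpoints $u_1\le u_0\le u_2$. Since $\int_0^1z\dd u=0$, the integral of $z$ over $\{\psi>y\}$ is zero in the first case and $\Delta(u_2)-\Delta(u_1)\le0$ in the second. Integrating over $y$ gives
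\begin{equation}
\label{valley}
\int_0^1z\psi\dd u\le0.
\end{equation}

Next, $R_s(d)=\int(W^s-W)(x)f(x-d)\dd x$, and the part of this integral over the support of $X$ equals $\int_0^1z\ell_d\dd u$. If $d<0$, the remainder comes from $x<\xl$, where $W^s=0\le W$. If $d>0$, it comes from $x>\xu$. If in addition $u_0<1$, dividing $\Delta(u)\le0$ by $1-u$ and letting $u\to1$ gives $W^s(\xu-)\le W(\xu-)$, and hence $W^s\le W$ above $\xu$. Thus
\begin{equation}
\label{offsupport}
R_s(d)\le\int_0^1z\ell_d\dd u\quad\text{if }d<0,\text{ or if }d>0\text{ and }u_0<1.
\end{equation}

\textbf{Step 4.} \emph{The sets $A_-$ and $A_+$ intersect.}

If we can take $u_0=1$, then (\ref{valley}) applies to $\psi=\ell_d$ for every $d<0$, and (\ref{offsupport}) gives $s\in A_-$. This is the case for $s=1$, where $\Delta=K-G_W\ge0$. In the same way, $s\in A_+$ if we can take $u_0=0$. This is the case for $s=0$, where $\Delta$ is convex on $[0,1]$.

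Now suppose that $u_0\in(0,1)$. For any $d_1<0<d_2$, Step 1, (\ref{valley}) and (\ref{offsupport}) give an $\alpha\in[0,1]$ with $\alpha R_s(d_1)+(1-\alpha)R_s(d_2)\le0$. So $R_s(d_1)$ and $R_s(d_2)$ cannot both be positive, which means that $s\in A_-\cup A_+$.

The two closed sets are thus nonempty and cover $[0,1]$, so they have a common point $s$. Take $W^*=W^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Among the functions $W\in\mathcal W$ that satisfy (\ref{IC}) at $e^*$, choose one with the largest $U_W(0)$. It exists by Helly's selection theorem, since (\ref{IC}), (\ref{border}) and the value $U_W(0)$ pass to pointwise limits by dominated convergence. By (\ref{IR}), $U_W(0)\ge c(e^*)>0$. By Lemma \ref{lem:dom}, we may take $W=\theta W_{a,b}$, with $\theta=1$ unless $a=b$. Let $t=q(a)$. Being log-concave, $f$ is increasing on $(-\infty,x_m]$ and strictly decreasing on $[x_m,\xu)$.

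\textbf{Step 1.} \emph{We have $t\le x_m$.}

Suppose that $t>x_m$. Then $J=\{x:f(x)\ge f(t)\}$ is a bounded interval $[t',t]$ with $\xl\le t'\le x_m$. Add one grade by setting $S'=\{F(t')\}\cup[a,b]\cup\{1\}$. Then $\theta W_{S'}\in\mathcal W$, and $\theta W_{S'}=W+\kappa\one_{[t',t)}$ for some $\kappa>0$. Since $J$ is a superlevel set of $f$, no translate of $J$ has a higher probability. That is, $\PP(X+d\in J)\le\PP(X\in J)$ for all $d$. Hence $\theta W_{S'}$ also satisfies (\ref{IC}) at $e^*$. Its equilibrium pay is strictly higher than that of $W$, a contradiction.

\textbf{Step 2.} \emph{We have $\theta=1$.}

Suppose that $\theta<1$, so that $a=b$. Let $\bar\beta(x)=\Gamma(F(x))/\bar F(x)$, which is continuous on $(-\infty,\xu)$. This is the expected share of a passing player when the budget is split among all who pass and each rival passes with probability $\bar F(x)$. Then $W(x)=\beta\one\{x\ge t\}$ with $\beta=\theta\bar\beta(t)$. Here $t$ is finite, because constant pay cannot implement $e^*>0$.

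For $\eta\in(0,1)$, choose $\delta\in(0,\eta)$ as in Lemma \ref{lem:scale} with $e=e^*$, and set $\rho=e^*+\delta+t$. Let $e_\eta$ be the largest maximizer on $\R_+$ of
\begin{equation}
\label{bonus}
(1+\eta)\beta\,\bar F(\rho-e)-c(e).
\end{equation}
By (\ref{IC}) and Lemma \ref{lem:scale}, for all $d>0$,
\[
(1+\eta)\beta[\bar F(t)-\bar F(t+d)]\ge c(e^*+\delta)-c(e^*+\delta-d).
\]
So $e^*+\delta$ is at least as good as any lower effort in (\ref{bonus}), and $e_\eta\ge e^*+\delta$.

The efforts $e_\eta$ are bounded. As $\eta\to0$, each of their limit points is at least $e^*$ and maximizes $\beta\bar F(e^*+t-e)-c(e)$. This function is maximized at $e^*$. It is also strictly concave on $[e^*,\infty)$, because $f$ is increasing on $(-\infty,t]$ by Step 1. Therefore $e_\eta\to e^*$, and
\[
\theta_\eta\equiv\frac{(1+\eta)\beta}{\bar\beta(\rho-e_\eta)}\to\theta<1.
\]
For small $\eta$, it is thus feasible to split the amount $\theta_\eta$ equally among the players whose performance reaches $\rho$. If his rivals choose $e_\eta$, a player's payoff under this scheme is exactly (\ref{bonus}). Hence $e_\eta>e^*$ is implementable, a contradiction.
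\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\bar e=c^{-1}(1/n)$. By (\ref{IR}), every implementable effort is at most $\bar e$.

\textbf{Part (i).} Here $F$ and $m$ refer to $X$. Take $\rho$ and $\varepsilon>0$ with $0<\rho-\varepsilon<\rho+\varepsilon<\bar e$, and pay $1/n$ to each player who reaches $\rho$. As $\sigma\to0$, the payoff from effort $\rho+\varepsilon$ tends to $1/n-c(\rho+\varepsilon)>0$. Any effort below $\rho-\varepsilon$ yields at most $\bar F(\varepsilon/\sigma)/n$, which tends to zero. Hence $e^*\ge\rho-\varepsilon$ for small $\sigma$, and so $e^*\to\bar e$.

Suppose that WTA implements $e$ with a standard that is failed with probability $a$. By (\ref{local}) and (\ref{IR}),
\[
\int_a^1m(u)\dd(u^{n-1})\le\sigma c'(\bar e)\quad\text{and}\quad c(e)\le\Gamma(a).
\]
Since $m>0$ on $(0,1)$, the first inequality forces $a\to1$ as $\sigma\to0$, uniformly over such tournaments. The second then forces $e\to0$.

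\textbf{Part (ii).} Now let $f$, $F$ and $h$ refer to $\sigma X$. Then $\xl=0$, $F$ is concave on $\R_+$, $h$ is strictly increasing, and $h(0)\to\infty$ as $\sigma\to0$.

If $b>0$, the measure $\mathrm{d}W_{a,b}$ is concentrated on $(0,\infty)$. For an effort $e$ implemented by such a tournament, (\ref{local}), (\ref{U}) and (\ref{IR}) give
\[
c'(\bar e)\ge c'(e)\ge\int h\bar F\dd W_{a,b}\ge h(0)\,U_{W_{a,b}}(0)\ge h(0)\,c(e).
\]
These efforts tend to zero uniformly as $\sigma\to0$.

The remaining capped tournament, $W_{0,0}$, implements $e$ if and only if $F(d)/n\ge c(e)-c(e-d)$ for all $d>0$. Let $e_0$ be the largest such effort. Fix $e\in(0,\bar e)$. The right-hand side is at most $\min\{c'(e)d,c(e)\}$. By concavity of $F$, the condition therefore holds once $F(c(e)/c'(e))\ge nc(e)$, which is true for small $\sigma$. Hence $e_0\to\bar e$, and for small $\sigma$ no capped tournament implements more than $e_0>0$. Fix such a $\sigma$.

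Under $W_{0,1}=F^{n-1}$, reducing effort by $d>0$ lowers expected pay by
\[
\Lambda(d)=\int[F(t+d)-F(t)]\dd F^{n-1}(t).
\]
As $h$ is strictly increasing, $F(t+d)-F(t)>\bar F(t)F(d)$ for $t>0$. Since $\int\bar F\dd F^{n-1}=1/n$, the continuous ratio $n\Lambda(d)/F(d)$ exceeds one. So does its limit as $d\to0$, which is $n\int h\bar F\dd F^{n-1}/h(0)$. The ratio is therefore at least $1+\kappa$ on $(0,e_0+1]$, for some $\kappa>0$.

Let $W=(1-\varepsilon)W_{0,0}+\varepsilon W_{0,1}$, where $\varepsilon\in(0,1)$ and $\varepsilon f(0)\le c'(e_0)$. For $d\in(0,e_0+1]$,
\[
U_W(0)-U_W(-d)\ge(1+\varepsilon\kappa)F(d)/n\ge(1+\varepsilon\kappa)[c(e_0)-c(e_0-d)].
\]
By Lemma \ref{lem:scale}, $W$ deters all downward deviations from $e_0+\delta$ for some $\delta\in(0,1)$. An upward deviation by $d$ gains at most $\varepsilon f(0)d$ and costs at least $c'(e_0)d$. Hence $e^*\ge e_0+\delta$.
\end{proof}

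\begin{proof}[Proof of Proposition \ref{prop:nwu}]
Inequality (\ref{NWU}) also holds for $t<\xl$, where $\bar F(t)=1$. Thus, for $W\in\mathcal W$ and $d>0$,
\[
U_W(0)-U_W(-d)=\int[\bar F(t)-\bar F(t+d)]\dd W(t)\le F(\xl+d)\,U_W(0)\le\frac{F(\xl+d)}{n}.
\]
By (\ref{IC}), every implementable effort belongs to the set in the statement. For $W=\frac1n\one\{x\ge\xl\}$, both inequalities hold with equality and upward deviations gain nothing. So EPS with the standard $e+\xl$ implements every $e$ in that set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asym}]
\textbf{Part (i).} Let $E_1,\dots,E_n$ be the possibly random equilibrium efforts. They are independent of each other and of the shocks, and they are almost surely at most $c^{-1}(1)$. Let $A$ be the effort of a player chosen uniformly at random. Writing a player's own performance as the first argument of his pay, define
\[
W(x)=\frac1n\sum_{i=1}^n\E\, w_i(E_i+x,\mathbf Y_{-i}).
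\]
This function is increasing, and
\[
nG_W(u)=\sum_{i=1}^n\E\big[w_i(\mathbf Y)\one\{X_i>q(u)\}\big]\le1-u^n.
\]
Hence its right-continuous version belongs to $\mathcal W$.

Player $i$ does not gain by playing $\max\{E_i+d,0\}$. This deviation costs $c(E_i+d)$, and by monotonicity it pays at least $w_i(E_i+d+X_i,\mathbf Y_{-i})$. Averaging over the players gives
\begin{equation}
\label{mixedIC}
U_W(d)-U_W(0)\le\E[c(A+d)-c(A)]\quad\text{for all }d\in\R.
\end{equation}
Define $\hat e\ge0$ by $c'(\hat e)=\E c'(A)$. Since $c'$ is convex and strictly increasing on $\R_+$, we have $\hat e\ge\E A$. It suffices to show that $\hat e\le e^*$, and we may assume that $\hat e>0$.

Set $c''=0$ on $(-\infty,0]$, and let $k(z)=\PP(A>z)-\one\{\hat e>z\}$. Then
\[
\chi(d)\equiv\E c'(A+d)-c'(\hat e+d)=\int_0^\infty r_d(z)\,c''(z)k(z)\dd z,\qquad\text{where } r_d(z)=\frac{c''(z+d)}{c''(z)}.
\]
The function $k$ is nonpositive below $\hat e$ and nonnegative above it. By log-concavity, $r_d$ is decreasing for $d>0$ and increasing for $d<0$. Hence $\chi(d)\le r_d(\hat e)\chi(0)=0$ for $d>0$, and likewise $\chi(d)\ge0$ for $d<0$. For every $d$, therefore,
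\[
\E[c(A+d)-c(A)]-[c(\hat e+d)-c(\hat e)]=\int_0^d\chi(z)\dd z\le0.
\]
Together with (\ref{mixedIC}), this shows that $W$ satisfies (\ref{IC}) at $\hat e$. By (\ref{relax}), $\hat e\le e^*$.

\textbf{Part (ii).} For $p\ge2$, part (i) applies. Let $p\in(1,2)$, and let noise be exponential with rate $\lambda$, so that $B^*=\lambda/n$. Put $e_1=\lambda^{1/(p-1)}$. By Proposition \ref{prop:foa},
\[
ne^*\le n(\lambda/n)^{1/(p-1)}<e_1.
\]
Now pay the whole budget to player 1 if his performance reaches $e_1$, and pay nothing to the others. His payoff is decreasing above $e_1$. On $[0,e_1]$ it equals $\exp(-\lambda(e_1-e))-e^p/p$. Its left derivative at $e_1$ is zero. Its second derivative on $(0,e_1)$ is at most $\lambda^2-(p-1)e_1^{p-2}$, which is negative for small $\lambda$. He then chooses $e_1$, and total effort exceeds $ne^*$.
\end{proof}

\end{document}
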